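\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\case}[1]{\medskip\noindent{\sc #1.}\ }

\title{\large\bf A SHORT PROOF OF THE HAMILTONICITY OF\\
VERTEX-TRANSITIVE GRAPHS OF ORDER $4p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kutnar and Maru\v si\v c proved that the Coxeter graph is the only connected
vertex-transitive graph of order $4p$, $p$ a prime, without a Hamilton cycle.
We give a short proof that uses no classification of permutation groups,
no census of graphs and no computer.
\end{abstract}

\section{Introductory remarks}
\label{sec:intro}

A question of Lov\'asz from 1969 asks whether a connected vertex-transitive
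graph must contain a Hamilton path. On three or more vertices, the only such
graphs known to lack a Hamilton cycle are the Petersen graph, the Coxeter graph
and their truncations. Much of the work on the question fixes the form of the
order. These exceptions aside, Hamilton cycles exist when the order is a product
of two primes \cite{DKM}, six or ten times a prime \cite{DZ,CLY}, or a prime
power greater than $2$ \cite{MMM}. For order $4p$, Maru\v si\v c and Parsons
\cite{MP83} found Hamilton paths, and Kutnar and Maru\v si\v c \cite{KM} then
obtained the following result.

\begin{theorem}
\label{the:main}
Let $p$ be a prime and let $X$ be a connected vertex-transitive graph of order
$4p$. Then $X$ is hamiltonian or $X$ is the Coxeter graph.
\end{theorem}

The exception is genuine, by a theorem of Tutte \cite{Tut}. The proof in
\cite{KM} sorts the graphs into eight classes according to the block systems of
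their automorphism groups. It relies on the lists of primitive groups of degrees
$2p$ and $4p$, and thus on the classification of finite simple groups. It also
uses censuses of the vertex-transitive graphs of orders $12$ and $20$,
computations in {\sc Magma}, and earlier hamiltonicity theorems for Cayley graphs
and for graphs of order $2p$. Later papers such as \cite{CLY,Zh} quote the
theorem, and we know of no other proof of it.

The proof given here dispenses with all of this. As in \cite{MP83,KM}, we pass to
the quotient of $X$ by an automorphism with four orbits of length $p$.
In Section~\ref{sec:quotient} we split the four orbits into two groups, cover
each group by two paths, and join the four paths into a Hamilton cycle. This
needs only regularity, and together with the usual lifting of cycles it leaves
just two configurations. Those are treated beforehand, in
Section~\ref{sec:spectrum}, by means of eigenvalues: one is impossible, and the
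other gives the equation $(p^2-1)/4=2(p-1)$, which leads to the Coxeter graph.
Two general hamiltonicity results are quoted, both of which are also used in
\cite{KM}. Jackson's theorem is needed only for $p\le3$, and the theorem of Chen
and Quimpo is applied once.

Several ingredients have predecessors. Lemma~\ref{lem:semi} is due to
Maru\v si\v c \cite{Mar}, and the lifting argument in Lemma~\ref{lem:lift} is
that of \cite[Lemma~5]{MP82}. Graphs in which every orbit induces a cycle were
studied by Alspach \cite{Als}, and our constructions reprove the case of his
lifting theorem that is needed in \cite{KM}. Related constructions appear in
\cite{Sak} for double generalized Petersen graphs and in \cite{BPZ} for
bicirculants. The rationality argument of Lemma~\ref{lem:mult} is in the spirit
of Wielandt's work on groups of degree $2p$ \cite{Wie}. The graphs of
Lemma~\ref{lem:star} are $Y$-graphs, whose arc-transitive members were determined
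by Horton and Bouwer \cite{HB}.

\section{Preliminary observations}
\label{sec:prelim}

All graphs are finite, simple and undirected, and $p$ is a prime.
These are the two results that we quote.

\begin{proposition}[Jackson \cite{Jac}]
\label{pro:jackson}
A $2$-connected $d$-regular graph with at most $3d$ vertices is hamiltonian.
\end{proposition}

\begin{proposition}[Chen and Quimpo \cite{CQ}]
\label{pro:cq}
In a connected nonbipartite Cayley graph of an abelian group with valency at
least $3$, any two distinct vertices are the ends of a Hamilton path.
\end{proposition}

An automorphism is {\em $(4,p)$-semiregular} if it has exactly four orbits, each
of length $p$.

\begin{lemma}
\label{lem:semi}
If $p\ge5$, then a vertex-transitive graph $X$ of order $4p$ has a
$(4,p)$-semiregular automorphism.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Aut X$. Vertex stabilizers have index $4p$
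in $\Aut X$, so $P$ fixes no vertex. Since $4p<p^2$, it has four orbits of length
$p$, and on each it induces a cyclic group of order $p$. The four kernels contain
at most $4|P|/p<|P|$ elements in all. Any element of $P$ outside them will do.
\end{proof}

Let $p$ be odd, and let $X$ be a connected $d$-regular graph with a
$(4,p)$-semiregular automorphism $\gamma$ whose orbits are $W_0,\dots,W_3$.
Each vertex of $W_i$ has the same number $d_i$ of neighbours in $W_i$, and the
same number $d_{i,j}=d_{j,i}$ of neighbours in $W_j$, $j\ne i$. The
{\em quotient graph} $X_\gamma$ has the orbits as its vertices, with $W_i$
adjacent to $W_j$ when $d_{i,j}>0$. It is connected. If $W_0$ is a leaf of
$X_\gamma$ attached to $W_1$, then comparing valencies in these two orbits gives
\begin{equation}
\label{eq:leaf}
d_0=d_1+d_{1,2}+d_{1,3}>0 .
\end{equation}

We choose an origin in each orbit and give the label $x\in\ZZ_p$ to its image
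under $\gamma^x$. Replacing $\gamma$ by a nontrivial power multiplies all labels
by a common nonzero factor. The labels of two orbits {\em agree} if equally
labelled vertices are adjacent. Origins can be chosen so that labels agree along
all edges of any given tree in $X_\gamma$.

A {\em step} of $W_i$ is an element $s\in\ZZ_p$ such that the vertices $x$ and
$x+s$ of $W_i$ are adjacent. Steps come in pairs $\pm s$, so $d_i$ is even. The
edges belonging to one step form a cycle through all of $W_i$. This cycle is odd,
so Proposition~\ref{pro:cq} applies to the graph induced on $W_i$ when $d_i\ge3$.

\begin{lemma}
\label{lem:lift}
Suppose that $X$ is not hamiltonian and that $X_\gamma$ has a $4$-cycle. Then the
orbits can be numbered so that $W_0W_1W_2W_3$ is this cycle, $d_0,d_2>0$, and
either $d_{1,3}\ge2$ or $d_1,d_3>0$.
\end{lemma}

\begin{proof}
Given any $4$-cycle of $X_\gamma$, choose a $\gamma$-orbit of edges of $X$ over
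each of its edges. Following them once around adds a constant $z$ to the label.
If $z\ne0$, the chosen edges form a Hamilton cycle. Hence $z=0$ for every choice.
Changing one of the four edge orbits would change $z$, so $d_{i,j}=1$ for every
edge $W_iW_j$ lying on a $4$-cycle.

For the cycle $W_0W_1W_2W_3$ this gives $d_0=d_2=d-2-d_{0,2}$ and
$d_1=d_3=d-2-d_{1,3}$. We may assume that $d_{1,3}\ge d_{0,2}$. If the inequality
is strict, then $d_{1,3}-d_{0,2}=d_0-d_1$ is positive and even, and we are done.
Otherwise all the $d_i$ are equal, and we must show that they are not $0$.

Suppose they are. As $z=0$, we can make the labels agree all around the cycle.
Since $X$ is connected, $d_{0,2}=d_{1,3}>0$. Thus $X_\gamma=K_4$ and
$d_{0,2}=d_{1,3}=1$. Let the edges from $W_0$ to $W_2$ add $a$ to the label, and
let those from $W_1$ to $W_3$ add $b$. The other two $4$-cycles give $a+b=a-b=0$.
So $a=b=0$ and $X$ is disconnected, a contradiction.
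\end{proof}

The two smallest primes can now be put aside.

\begin{proposition}
\label{pro:small}
Connected vertex-transitive graphs of orders $8$ and $12$ are hamiltonian.
\end{proposition}

\begin{proof}
Such a graph $X$ is $2$-connected, because some vertex, and hence every vertex,
is not a cut vertex. By Proposition~\ref{pro:jackson}, only cycles and cubic
graphs of order $12$ remain. Suppose that $X$ is cubic of order $12$ and not
hamiltonian.

If $X$ has a triangle, then every vertex lies on exactly one, since otherwise
$X=K_4$. Contracting the triangles gives a connected loopless cubic multigraph on
four vertices. It has a $4$-cycle, which expands to a Hamilton cycle of $X$.
So $X$ has no triangle.

Let $g\in\Aut X$ have order $3$. If $g$ had no fixed vertex, then by
(\ref{eq:leaf}) or Lemma~\ref{lem:lift} one of its orbits would induce a
triangle. So the number of fixed vertices is a positive multiple of $3$. If two
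adjacent vertices were fixed, then so would be their neighbours, and so on,
giving $g=1$. Thus the neighbourhood of each fixed vertex is an orbit of
length~$3$. Moreover, distinct vertices have distinct neighbourhoods. Indeed,
the classes of vertices with equal neighbourhoods have a common size; it divides
$3$ because neighbourhoods are unions of classes, and size $3$ gives $X=K_{3,3}$.

It follows that there are exactly three fixed vertices $a,b,c$, whose
neighbourhoods partition the other nine vertices. These nine induce a
triangle-free $2$-regular graph on which $g$ has no fixed vertex. This graph must
be a cycle $x_0x_1\cdots x_8$, which $g$ rotates by three places. We may take
$a,b,c$ adjacent to $x_0,x_1,x_2$, respectively. Then
$x_0\,a\,x_3x_4\,b\,x_1x_2\,c\,x_5x_6x_7x_8x_0$ is a Hamilton cycle,
a contradiction.
\end{proof}

\section{Analysis with respect to the spectrum of $X$}
\label{sec:spectrum}

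From now on $p\ge5$, the graph $X$ is connected and vertex-transitive of order
$4p$, and $\gamma$ is as in Lemma~\ref{lem:semi}. Let $A$ be the adjacency matrix
of $X$. On the functions that are constant on each orbit, $A$ acts as the
symmetric $4\times4$ matrix $B$ with diagonal entries $d_i$ and off-diagonal
entries $d_{i,j}$.

\begin{lemma}
\label{lem:mult}
Let $\theta$ be an eigenvalue of $B$, of degree $m$ over $\QQ$, and suppose that
some $\theta$-eigenfunction of $A$ is not fixed by $\gamma$. Then $\theta$ has
multiplicity at least $1+(p-1)/m$ in $A$. If $m=1$, then for every primitive
$p$-th root of unity $\zeta$ there is a $\theta$-eigenfunction $f\ne0$ with
$f\circ\gamma=\zeta f$.
\end{lemma}

\begin{proof}
Let $h$ be the minimal polynomial of $\theta$. The space $K=\ker h(A)$ is the sum
of the eigenspaces of the $m$ conjugates of $\theta$, and these have equal
dimensions. Since $K$ is $\gamma$-invariant and defined over $\QQ$, the
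characteristic polynomial of $\gamma$ on $K$ has the form
$(x-1)^i(1+x+\dots+x^{p-1})^j$. Here $i\ge m$, as the conjugates of $\theta$ are
eigenvalues of $B$, and $j\ge1$ by hypothesis. Both assertions follow.
\end{proof}

\begin{lemma}
\label{lem:star}
If $X$ is cubic and $X_\gamma=K_{1,3}$, then $X$ is the Coxeter graph.
\end{lemma}

\begin{proof}
Let $W_1$ be the centre of the star and let the labels agree along its edges.
Then $d_1=0$, and each leaf $W_i$ has $d_{1,i}=1$ and a single pair of steps
$\pm s_i$. The solutions of $Bx=2x$ are given by $x_1=0$ and $x_0+x_2+x_3=0$.
So $2$ is an eigenvalue, and the $2$-eigenfunctions fixed by $\gamma$ vanish on
$W_1$. By vertex-transitivity some $2$-eigenfunction does not vanish on $W_1$,
so Lemma~\ref{lem:mult} applies.

Given $\zeta$, take $f$ as in that lemma and let $x_i$ be its value at the origin
of $W_i$. Then $2x_1=x_0+x_2+x_3$, and $(2-\zeta^{s_i}-\zeta^{-s_i})x_i=x_1$ for
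each leaf. Hence $x_1\ne0$ and
\begin{equation}
\label{eq:star}
\frac1{|1-\zeta^{s_0}|^2}+\frac1{|1-\zeta^{s_2}|^2}+\frac1{|1-\zeta^{s_3}|^2}=2 .
\end{equation}
Sum over the $p-1$ choices of $\zeta$, using the classical identity
$\sum_{j=1}^{p-1}\csc^2(\pi j/p)=(p^2-1)/3$. The result is $(p^2-1)/4=2(p-1)$,
so $p=7$.

If two leaves had a common step $s$, we could choose $\zeta$ with
$|1-\zeta^s|<2\pi/7<1$, and two terms in (\ref{eq:star}) would exceed $1$.
So the three leaves have steps $\pm1$, $\pm2$ and $\pm4$ in $\ZZ_7$. This is the
standard description of the Coxeter graph \cite[p.~147]{Big}.
\end{proof}

\begin{lemma}
\label{lem:paw}
If $X_\gamma$ consists of the triangle $W_1W_2W_3$ and the edge $W_0W_1$, then
$d_2$ and $d_3$ are not both $0$.
\end{lemma}

\begin{proof}
Suppose that $d_2=d_3=0$. Then $d_{1,2}=d_{1,3}$ by regularity, and
$$
B=\begin{pmatrix} d-a&a&0&0\\ a&k&b&b\\ 0&b&0&c\\ 0&b&c&0\end{pmatrix},
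\qquad d=a+2b+k,\quad c=a+b+k,
$$
where $a,b\ge1$ and $k\ge0$ is even. The vector $(0,0,1,-1)$ has eigenvalue $-c$.
On the vectors $(x_0,x_1,y,y)$ the eigenvalues are $d$ and
$$
\theta_\pm=k+\tfrac b2\pm\sqrt{a^2-ab+\tfrac94b^2}.
$$
The square root lies strictly between $0$ and $a+\frac32b$, so
$-c<\theta_-<\theta_+<d$.

In a vertex-transitive graph, an eigenfunction of a simple eigenvalue has
constant absolute value. The vector $(0,0,1,-1)$ does not have this property.
Nor does a real eigenvector $(x_0,x_1,y,y)$ for $\theta_\pm$: being orthogonal to
$(1,1,1,1)$, it would satisfy $x_0=x_1=-y$, and the first row of $B$ would give
$\theta_\pm=d$. So $-c$, $\theta_-$ and $\theta_+$ are simple in $B$ but not in
$A$. By Lemma~\ref{lem:mult}, the multiplicity of $-c$ in $A$ is at least $p$,
and those of $\theta_\pm$ exceed $p/2$. Since $(A-I)^2$ has trace $4p(d+1)$,
$$
4(d+1)>(c+1)^2+\tfrac12(\theta_+-1)^2+\tfrac12(\theta_--1)^2 .
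$$
On substituting for $d$, $c$ and $\theta_\pm$, this becomes
$$
2a(a-1)+(ab-2)+\tfrac72\,b(b-2)+k(2k+2a+3b-4)<0 .
$$
If $b\ge2$, none of the four terms is negative. So $b=1$ and
$2a^2-a+k(2k+2a-1)<11/2$, which forces $a=1$ and $k=0$. Thus $X$ is cubic and
$c=2$.

Let the labels agree along the three edges at $W_1$. Let $s$ be a step of $W_0$,
and choose $\zeta$ with $\zeta^s+\zeta^{-s}=-2\cos(\pi/p)$. Take $f$ as in
Lemma~\ref{lem:mult} for the eigenvalue $-2$, with value $x_i$ at the origin of
$W_i$. If the origin of $W_2$ is adjacent to the vertices $t$ and $t'$ of $W_3$,
put $\sigma=\zeta^t+\zeta^{t'}$, so that $|\sigma|<2$. The eigenvalue equations
at $W_0$, $W_2$ and $W_3$ are
$$
\bigl(2-2\cos(\pi/p)\bigr)x_0=-x_1,\qquad
2x_2+\sigma x_3=-x_1,\qquad \bar\sigma x_2+2x_3=-x_1 .
$$
They determine $x_0,x_2,x_3$ from $x_1$, so $x_1\ne0$ and we may take $x_1=-1$.
The equation at $W_1$ now reads
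$$
2=x_0+x_2+x_3=\frac1{2-2\cos(\pi/p)}+\frac{4-\sigma-\bar\sigma}{4-|\sigma|^2}
>\frac{p^2}{\pi^2},
$$
which is false for $p\ge5$.
\end{proof}

\section{Analysis with respect to the quotient graph $X_\gamma$}
\label{sec:quotient}

Let $r,s\in\ZZ_p$ be nonzero, with $r\ne\pm s$. The four vertices of an orbit $W$
labelled $0$, $r$, $s$, $r+s$ are its {\em corners}. Let $U$ be a union of orbits
that includes $W$. A {\em cover of $U$ at $W$} is a pair of disjoint paths whose
vertex sets partition $U$ and whose four ends are the corners of $W$. The cover
has {\em type} $R$, $S$ or $D$ according as the corner $0$ is joined to $r$, to
$s$ or to $r+s$. If the corners are pictured as a parallelogram, the types
correspond to the two pairs of parallel sides and the pair of diagonals.

Moving the origin, or changing the sign of $r$ or $s$, only translates this
parallelogram. Since $\gamma$ is an automorphism, neither affects the existence
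of a cover of a given type. Two different pairings of four points together form
a $4$-cycle, which gives the following principle.

\begin{quote}
$(*)$ If two complementary unions of orbits have covers of different types at
adjacent orbits, then $X$ is hamiltonian.
\end{quote}

\noindent
Indeed, let the labels of the two orbits agree, and add the four edges between
corresponding corners.

We shall use one construction twice. Suppose that $d_{i,j}\ge2$, and write
$u_x\in W_i$ and $v_x\in W_j$ for the vertices labelled $x$. After replacing
$\gamma$ by a power and choosing origins, we have a cycle
$$
Z=u_0v_0u_1v_1\cdots u_{p-1}v_{p-1}u_0 .
$$
Change signs so that $1\le r,s\le(p-1)/2$. The corners then occur in the cyclic
order $0$, $\min(r,s)$, $\max(r,s)$, $r+s$. Let $x^+$ denote the corner following
$x$. Deleting the four edges $u_xv_x$ at the corners cuts $Z$ into four paths,
each running from some $v_x$ to $u_{x^+}$. Now link the four ends $v_x$ in pairs,
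either by two edges or through a cover of a third orbit adjacent to $W_j$.
The result is a cover at $W_i$, and because $(r+s)^+=0$,
\begin{equation}
\label{eq:zigzag}
\text{if $v_{r+s}$ is linked to $v_y$, then $u_0$ is joined to $u_{y^+}$.}
\end{equation}

\begin{lemma}
\label{lem:cover}
Let $r,s$ be as above, and let $W_0,W_1$ be any two adjacent orbits with $d_0>0$.
\begin{enumerate}[(i)]
\item If $r$ or $s$ is a step of $W_0$, then $W_0$ has a cover of type $D$.
\item If $s$ is a step of $W_1$, then $W_0\cup W_1$ has a cover of type $S$ at
$W_1$. If $s$ is a step of both orbits, it also has one of type $D$. The same
holds with $r$ and $R$ in place of $s$ and $S$.
\item If $d_{0,1}\ge2$ and $r$ is a step of $W_0$, then $W_0\cup W_1$ has a cover
at $W_1$ whose type is not $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry, let $r$ be a step. Deleting the edges $\{0,r\}$ and $\{s,r+s\}$
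from the cycle $0,r,2r,\dots$ leaves a path from $r$ to $s$ and a path from $r+s$
to $0$.

(ii) Write $u_x\in W_1$ and $v_x\in W_0$, with labels that agree. We may assume
that $s=1$ and $2\le r\le(p-1)/2$. Let $t$ be a step of $W_0$ with
$1\le t\le(p-1)/2$. It suffices to partition $W_0\cup W_1$ into two cycles, one
containing an edge $u_xu_{x+1}$ and the other the edge $u_{x+r}u_{x+r+1}$.
Deleting these edges and applying $\gamma^{-x}$ then gives a cover of type $S$.

If $t=1$, take $x=0$ and the cycles
$$
u_0u_1v_1v_0u_0\qquad\text{and}\qquad u_2u_3\cdots u_{p-1}v_{p-1}\cdots v_3v_2u_2 .
$$
If $t\ge2$, then by (i), applied to the pair $t,1$, the orbit $W_0$ splits into a
path from $v_t$ to $v_1$ and a path from $v_0$ to $v_{t+1}$. Close these into
cycles using the paths $u_1\cdots u_t$ and $u_{t+1}\cdots u_{p-1}u_0$,
respectively. Now $x=t-1$ works, since $t+1\le x+r\le p-2$.

If $s$ is a step of both orbits, take the cover of $W_1$ given by (i). Replace one
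of its edges $u_xu_{x+s}$ by a detour along a path through all of $W_0$ from
$v_x$ to $v_{x+s}$. The type is still $D$.

(iii) Form $Z$ with $u_x\in W_1$ and $v_x\in W_0$, and use the edges $v_0v_r$ and
$v_sv_{r+s}$ as links. By (\ref{eq:zigzag}), $u_0$ is joined to
$u_{s^+}\ne u_s$.
\end{proof}

For adjacent orbits with $d_0>0$, call $r$ a {\em step of the pair} $(W_0,W_1)$
if $r$ is a step of $W_1$, or if $d_{0,1}\ge2$ and $r$ is a step of $W_0$. Thus
the pair has a step whenever $d_1>0$ or $d_{0,1}\ge2$. By parts (ii) and (iii),
we have the following.

\begin{quote}
$(**)$ If $r$ is a step of $(W_0,W_1)$, then for every $s\ne0,\pm r$ the set
$W_0\cup W_1$ has a cover at $W_1$ whose type is not $S$.
\end{quote}

\noindent
Such an $s$ always exists, as $p\ge5$.

\begin{lemma}
\label{lem:path}
Let $W_0W_1W_2W_3$ be a path in $X_\gamma$ with $d_0,d_3>0$. Each of the
following conditions implies that $X$ is hamiltonian:
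\begin{enumerate}[(a)]
\item $d_{1,2}\ge2$;
\item $(W_0,W_1)$ has a step $r$, and $W_2$ has a step $s\ne\pm r$;
\item $(W_0,W_1)$ has a step $r$ which is a step of both $W_2$ and $W_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Form $Z$ with $u_x\in W_1$ and $v_x\in W_2$, and let the labels agree along
the path. Choose steps $r$ of $W_3$ and $s$ of $W_0$ with $1\le r,s\le(p-1)/2$.

If $r\ne s$, then $W_0$ and $W_3$ have covers of type $D$ by
Lemma~\ref{lem:cover}(i). Use the cover of $W_3$ to link the ends $v_x$.
By (\ref{eq:zigzag}) we get a cover of $W_1\cup W_2\cup W_3$ at $W_1$ that joins
$0$ to $0^+=\min(r,s)$. Its type is not $D$, so $(*)$ applies.

If $r=s$, delete from $Z$ only the edges $u_0v_0$ and $u_rv_r$. This leaves a
path from $v_0$ to $u_r$ and a path from $v_r$ to $u_0$. Each of $W_0$ and $W_3$
has a spanning path from $0$ to $r$. Joining $u_r$ to $u_0$ through $W_0$, and
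$v_r$ to $v_0$ through $W_3$, gives a Hamilton cycle.

(b) By Lemma~\ref{lem:cover}(ii), $W_2\cup W_3$ has a cover of type $S$ at $W_2$.
Apply $(**)$ and $(*)$.

(c) Take any $s\ne0,\pm r$. By Lemma~\ref{lem:cover}(ii), $W_2\cup W_3$ has
covers of both types $R$ and $D$ at $W_2$. One of them differs in type from the
cover given by $(**)$, and $(*)$ applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{the:main}]
By Proposition~\ref{pro:small} we may assume that $p\ge5$. Suppose that $X$ is
not hamiltonian. The connected graph $X_\gamma$ has a $4$-cycle, or is a tree,
or is a triangle with a pendant edge.

\case{Case 1} $X_\gamma$ has a $4$-cycle.

Number the orbits as in Lemma~\ref{lem:lift}. If $d_{1,3}\ge2$, then
Lemma~\ref{lem:path}(a) applies to the path $W_0W_1W_3W_2$. Otherwise we can
choose a step $s_i$ of each $W_i$. If $s_i\ne\pm s_{i+1}$ for some $i\in\ZZ_4$,
then Lemma~\ref{lem:path}(b) applies to $W_{i-1}W_iW_{i+1}W_{i+2}$. If not, the
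four orbits have a common step and Lemma~\ref{lem:path}(c) applies. Each
alternative is a contradiction.

\case{Case 2} $X_\gamma$ is a tree.

\case{Subcase 2.1} $X_\gamma$ is the path $W_0W_1W_2W_3$.

By (\ref{eq:leaf}) we have $d_0,d_3>0$, and $d_{1,2}=d_0-d_1$ is even.
So Lemma~\ref{lem:path}(a) gives a contradiction.

\case{Subcase 2.2} $X_\gamma$ is a star with centre $W_1$.

If $X$ is cubic, then it is the Coxeter graph by Lemma~\ref{lem:star}. Otherwise
$d_1>0$ or, after renumbering the leaves, $d_{0,1}\ge2$. By (\ref{eq:leaf}) we
then have $d_0>0$ and $d_2,d_3\ge3$. Thus $(W_0,W_1)$ has a step, and $(**)$
partitions $W_0\cup W_1$ into two paths whose four ends lie in $W_1$. Let the
labels agree along the star. By Proposition~\ref{pro:cq}, we can join an end of
the first path to an end of the second through all of $W_2$, and the two remaining
ends through all of $W_3$. This is a Hamilton cycle, a contradiction.

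\case{Case 3} $X_\gamma$ consists of the triangle $W_1W_2W_3$ and the edge
$W_0W_1$.

We may assume that $d_3\ge d_2$. Then $d_0>0$ by (\ref{eq:leaf}), and $d_3>0$ by
Lemma~\ref{lem:paw}. Hence $d_{1,2}=1$ by Lemma~\ref{lem:path}(a). Regularity
gives $d_3+d_{1,3}=d_2+1$, so $d_{1,3}=1$ and $d_2=d_3\ge2$. Therefore
$$
d_1+d_{0,1}+2=d=d_2+d_{2,3}+1\ge4 ,
$$
so $d_1>0$ or $d_{0,1}\ge2$, and $(W_0,W_1)$ has a step $r$. If $W_2$ or $W_3$
has a step other than $\pm r$, then Lemma~\ref{lem:path}(b) applies to
$W_0W_1W_2W_3$ or to $W_0W_1W_3W_2$. Otherwise $r$ is a step of both, and
Lemma~\ref{lem:path}(c) applies. This is again a contradiction, so $X$ is the
Coxeter graph.
\end{proof}

\end{document}
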